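\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\zp}{{\bf Z}_p}
\newcommand{\Qbar}{\overline{\bf Q}}
\newcommand{\mup}{\mu_{p^{\infty}}}
\newcommand{\Aq}{A_{\infty,\mf{q}}^-}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Div}{Div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the reciprocity conjecture\\of Khare and Wintenberger}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the reciprocity conjecture of Khare and Wintenberger
in the strong form established by Sharifi, which allows any finite set of
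auxiliary primes away from $p$. The theorem computes, in terms of Frobenius
elements, a connecting map attached to the minus part of a ray class group of
the cyclotomic $\zp$-extension of a CM field. By evaluating Kummer radicals on
divisors of degree zero, we write down the lift that the connecting map calls
for. The theorem then reduces to a telescoping sum.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a direct proof of a theorem of Sharifi
\cite[Theorem 2.1]{sharifi} that settles and extends the reciprocity conjecture
of Khare and Wintenberger \cite[Conjecture 5.5]{kw}. We first recall the
conjecture.

Throughout, $p$ is an odd prime and $F$ is a CM field with $\mu_p \subset F$.
Put $F_{\infty} = F(\mup)$, write $F^+$ and $F_{\infty}^+$ for the maximal
totally real subfields, and identify $\Gamma = \Gal(F_{\infty}/F)$ with
$\Gal(F_{\infty}^+/F^+)$. Let $\mf{X}^+$ and $\mf{X}_{\infty}^+$ be the Galois
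groups, written additively, of the maximal abelian pro-$p$ extensions of $F^+$
and of $F_{\infty}^+$ unramified outside $p$. As $\Gamma$ is procyclic,
restriction gives an exact sequence
\begin{equation} \label{galseq}
  0 \to (\mf{X}_{\infty}^+)_{\Gamma} \to \mf{X}^+ \to \Gamma \to 0.
\end{equation}
Take distinct finite primes $\mf{q}_1, \mf{q}_2 \nmid p$ of $F^+$ that are inert
in $F_{\infty}^+$. Each of their Frobenius elements
$\varphi_1, \varphi_2 \in \mf{X}^+$ maps to a topological generator of $\Gamma$.

\begin{definition}
Let $m_Q$ be the unique element of $(\mf{X}_{\infty}^+)_{\Gamma}$ of the form
$\varphi_1 + j\varphi_2$ with $j \in \zp$. The \emph{Frobenius line} is
$M_Q = \zp m_Q = (\zp\varphi_1 + \zp\varphi_2) \cap (\mf{X}_{\infty}^+)_{\Gamma}$.
\end{definition}

Let $A_{\infty}^-$ and $\Aq$ be the minus parts, for complex conjugation, of the
$p$-primary class group of $F_{\infty}$ and of its $p$-primary ray class group
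modulo $\mf{q} = \mf{q}_1\mf{q}_2$. They are related by an exact sequence
\begin{equation} \label{twoprimes}
  0 \to \mup \xrightarrow{\iota} \Aq \xrightarrow{\pi} A_{\infty}^- \to 0.
\end{equation}
Here the kernel of $\pi$ is the quotient of $\mup \oplus \mup$, with one summand
for each prime, by the diagonal, and we identify it with $\mup$ through
$(z_1,z_2) \mapsto z_1/z_2$. Since $\mup$ is divisible, $\pi$ has an additive
section $t$. The class of \eqref{twoprimes} is that of the cocycle
$\gamma \mapsto \iota^{-1} \circ (\gamma t \gamma^{-1} - t)$ on $\Gamma$. Its
values lie in $\Hom(A_{\infty}^-,\mup)$, which is $\mf{X}_{\infty}^+$ by Kummer
duality.

\begin{definition}
Let $n_Q$ be the image in $(\mf{X}_{\infty}^+)_{\Gamma}$ of the value of this
cocycle at the restriction of $\varphi_1$. The \emph{ray class line} is
$N_Q = \zp n_Q$.
\end{definition}

\begin{conjecture}[Khare--Wintenberger]
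One has $M_Q = N_Q$.
\end{conjecture}

The model for this statement is the generalized Jacobian of a curve with two
points glued together, whose extension class is given by the difference of the
points. Its interest comes from Leopoldt's conjecture, which holds for $F^+$ and
$p$ exactly when all of the lines $M_Q$ are finite \cite[Section 4]{kw}.
Sharifi proved it in the following sharper form \cite[Theorem 1.6]{sharifi}.

\begin{theorem}[Sharifi] \label{elements}
One has $n_Q = -m_Q$.
\end{theorem}

He deduced this from Theorem \ref{main} below, in which the auxiliary primes may
be any finite number and need not be inert. His is the only earlier proof that
we know. It identifies $\Aq$ with the minus part of the Galois invariants of a
quotient of an induced module. It then compares two long exact cohomology
sequences, in a diagram set up with the inflation-restriction sequence and the
weak Leopoldt theorem, and passes to Pontryagin duals.

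We keep two ideas from that proof: reducing a Kummer radical of a ray class
modulo the auxiliary primes, and lifting elements of $\Gamma$ to decomposition
groups. Indeed, the map in our Proposition \ref{pairing} is a transpose of the
one in \cite[Proposition 3.1]{sharifi}. We write it as the value of a function
on a divisor of degree zero, as is classical for the Weil pairing and for
generalized Jacobians (cf.\ \cite{serre}). What we add is that, in this form,
the map supplies an explicit lift from which the connecting homomorphism can be
read off. The cohomological comparison is thereby replaced by the identity
$(g-1)(1 + g + \cdots + g^{d-1}) = g^d - 1$. We need no Galois cohomology, and
no duality beyond the Kummer duality required to state the theorem.

Section \ref{conjecture} contains the general statement and the deduction of
Theorem \ref{elements} from it. The proof occupies Section \ref{proof}.

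\section{The conjecture} \label{conjecture}

From now on, $Q^+$ is any finite set of finite primes of $F^+$ not dividing $p$.
We take it to be nonempty, as there is otherwise nothing to prove. Let $\mf{q}$
be the product of the primes of $F$ over $Q^+$, and define $\Aq$ with this
modulus. The letter $v$ will run over $Q^+$, and $u$ over the primes of
$F_{\infty}^+$ above $Q^+$. We set $G = \Gal(\Qbar/F)$ and
$H = \Gal(\Qbar/F_{\infty})$. These groups surject onto $\mf{X}^+$ and
$\mf{X}_{\infty}^+$ respectively, as $p$ is odd.

By an ideal of $F_{\infty}$ we mean a nonzero finitely generated fractional
ideal, and a bar denotes complex conjugation on $F_{\infty}$. If $\varepsilon$
is a unit of the ring of integers of $F_{\infty}$, then all conjugates of
$\varepsilon/\bar{\varepsilon}$ have absolute value $1$, so
$\varepsilon/\bar{\varepsilon}$ is a root of unity by Kronecker's theorem.

We start with the Frobenius side. Let $D_v \subseteq \mf{X}^+$ and
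$\Gamma_v \subseteq \Gamma$ be the decomposition groups at $v$. The index
$d_v = [\Gamma:\Gamma_v]$ is finite and equals the number of $u$ above $v$. The
procyclic group $D_v$ surjects onto $\Gamma_v \cong \zp$ and so maps to it
isomorphically. Let $\delta_v \colon \Gamma_v \to D_v$ be the inverse, and let
$\bigoplus^0_v \Gamma_v$ be the kernel of the product map
$\bigoplus_v \Gamma_v \to \Gamma$. By \eqref{galseq}, the sum of the $\delta_v$
restricts to a map
$$
  \delta^0 \colon {\textstyle\bigoplus^0_v}\, \Gamma_v \to
  (\mf{X}_{\infty}^+)_{\Gamma}.
$$

Next, we make Kummer duality explicit. Call $\alpha \in \Qbar^{\times}$ a
\emph{radical} of an ideal $\mf{a}$ of $F_{\infty}$ if, for some (hence every
larger) $n \ge 0$, the element $a = \alpha^{p^n}$ satisfies
$$
  a \in F_{\infty}^{\times}, \qquad a\bar{a} = 1, \qquad (a) = \mf{a}^{p^n}.
$$
This relation is compatible with products, inverses, and the action of $G$.
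Every class $x$ in $A_{\infty}^-$ or $\Aq$ contains an ideal that has a radical:
choose $\mf{b}$ in the class $x/2$, write $\mf{b}^{p^n} = (b)$, and take
$\mf{a} = \mf{b}/\bar{\mf{b}}$ and $a = b/\bar{b}$. Iwasawa's Kummer duality
(see \cite[Section 13.5, Proposition 13.32]{wash} or \cite[Theorem 3.3]{kw}) is
the $\Gamma$-equivariant isomorphism
$\mf{X}_{\infty}^+ \cong \Hom(A_{\infty}^-,\mup)$ under which the image of
$h \in H$ is the homomorphism
\begin{equation} \label{kummer}
  [\mf{a}] \mapsto h(\alpha)/\alpha, \qquad \alpha \text{ a radical of } \mf{a}.
\end{equation}
As usual, $\Gamma$ acts on homomorphisms by
$(\gamma y)(x) = \gamma(y(\gamma^{-1}x))$.

We turn to the ray class side. Tensor the sequence relating units, residue
fields, ray classes, and ideal classes of $F_{\infty}$ with $\zp$, and take
minus parts. The units contribute $\mup$. The residue fields at the one or two
primes over a given $u$ contribute one diagonally embedded $\mup$. We obtain the
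exact sequence
\begin{equation} \label{rayseq}
  0 \to \Big({\textstyle\bigoplus_u}\, \mup\Big)\Big/\mup \xrightarrow{\iota}
  \Aq \xrightarrow{\pi} A_{\infty}^- \to 0,
\end{equation}
in which the class $\iota((z_u)_u)$ consists of the principal ideals $(c)$ with
\begin{equation} \label{congruence}
  c \equiv z_u \text{ modulo each prime of } F_{\infty} \text{ over } u,
  \text{ for all } u.
\end{equation}
Applying the exact functor $\Hom(-,\mup)$ gives
\begin{equation} \label{dualseq}
  0 \to \mf{X}_{\infty}^+ \to \Hom(\Aq,\mup) \to
  {\textstyle\bigoplus^0_u}\, \zp \to 0.
\end{equation}
The last term is the group of sums $\sum_u e_u u$ with $e_u \in \zp$ and
$\sum_u e_u = 0$, such a sum standing for the homomorphism
$(z_u)_u \mapsto \prod_u z_u^{e_u}$.

Fix a topological generator $\gamma$ of $\Gamma$. The $\Gamma$-invariants of
$\bigoplus^0_u \zp$ and the elements of $\bigoplus^0_v \Gamma_v$ are,
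respectively, the elements
\begin{equation} \label{param}
  e = \sum_v k_v \sum_{u \mid v} u \quad \text{and} \quad
  \xi = (\gamma^{k_v d_v})_v, \qquad
  \text{with } k_v \in \zp \text{ and } \sum_v k_v d_v = 0.
\end{equation}
The canonical isomorphism from
$H_1(\Gamma,\bigoplus^0_u \zp) = \Gamma \otimes_{\zp} (\bigoplus^0_u \zp)^{\Gamma}$
to $\bigoplus^0_v \Gamma_v$ takes $\gamma \otimes e$ to $\xi$. The connecting
map in the $\Gamma$-homology of \eqref{dualseq} is therefore
\begin{equation} \label{kappa}
  \kappa^0 \colon {\textstyle\bigoplus^0_v}\, \Gamma_v \to
  (\mf{X}_{\infty}^+)_{\Gamma}, \qquad
  \kappa^0(\xi) = \text{the class of } (\gamma-1)y,
\end{equation}
where $y \in \Hom(\Aq,\mup)$ is any lift of $e$. The general form of the
conjecture is \cite[Theorem 2.1]{sharifi}, which reads as follows.

\begin{theorem}[Sharifi] \label{main}
One has $\kappa^0 = \delta^0$.
\end{theorem}

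To deduce Theorem \ref{elements}, let $Q^+ = \{\mf{q}_1,\mf{q}_2\}$ be as in the
introduction, let $u_i$ be the prime over $\mf{q}_i$, and take $\gamma$ to be
the restriction of $\varphi_1$. For $e = u_1 - u_2$ we have
$\xi = (\gamma,\gamma^{-1})$ and $\delta^0(\xi) = m_Q$. A lift $y$ of $e$ is a
retraction of the map $\iota$ of \eqref{twoprimes}, so $t\pi = 1 - \iota y$
defines a section $t$ of $\pi$. Then
$(\gamma t \gamma^{-1} - t) \circ \pi = -\iota \circ ((\gamma-1)y)$, whence
$n_Q = -\kappa^0(\xi) = -m_Q$.

\section{The proof} \label{proof}

Let $W$ be the set of primes of $\Qbar$ over $Q^+$, and let $u(w)$ be the prime
of $F_{\infty}^+$ below $w \in W$. An algebraic number $\beta$ that is a unit at
$w$ is congruent modulo $w$ to a root of unity. Since $w \nmid p$, the
$p$-primary component of this root of unity is uniquely determined, and we
denote it by $\beta(w) \in \mup$. It is multiplicative in $\beta$, and
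\begin{equation} \label{equivariance}
  (g\beta)(gw) = g(\beta(w)) \qquad \text{for } g \in G.
\end{equation}
Let $\Div^0$ be the $\zp[G]$-module of finite sums $E = \sum_{w \in W} e_w w$
with $e_w \in \zp$ and $\sum_w e_w = 0$. If $\beta$ is a unit at all $w \in W$,
put
$$
  \beta(E) = \prod_w \beta(w)^{e_w} \in \mup.
$$
For a root of unity $\zeta$, the value $\zeta(w)$ does not depend on $w$, so
$\zeta(E) = 1$.

\begin{proposition} \label{pairing}
There is a $\zp[G]$-linear map $\Phi \colon \Div^0 \to \Hom(\Aq,\mup)$ such that
$\Phi(E)(x) = \alpha(E)$ whenever $\alpha$ is a radical of an ideal in the ray
class $x$. With respect to \eqref{dualseq}, it has the following properties.
\begin{enumerate}
\item[\rm (a)] The element $\Phi(\sum_w e_w w)$ is a lift of $\sum_w e_w u(w)$.
\item[\rm (b)] For $w \in W$ and $h \in H$, the element $\Phi(w - hw)$ is the
  image of $h$ in $\mf{X}_{\infty}^+$.
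\end{enumerate}
\end{proposition}

\begin{proof}
The ideals in a ray class are prime to $\mf{q}$, so their radicals are units at
all $w \in W$. Suppose first that $\alpha$ is a radical of a principal ideal
$(c)$, with $c$ satisfying \eqref{congruence} for some $z_u \in \mup$. Then
$a = \alpha^{p^n}$ equals $\varepsilon c^{p^n}$ for a unit $\varepsilon$, and
$$
  (\alpha^2)^{p^n} = a/\bar{a}
  = (\varepsilon/\bar{\varepsilon})\,(c/\bar{c})^{p^n}.
$$
Hence $\alpha^2$ is a root of unity times $c/\bar{c}$. Complex conjugation
preserves the set of primes over $u$ and inverts $z_u$, so
$c/\bar{c} \equiv z_u^2$ modulo each of these primes. As squaring is injective
on $\mup$, we conclude that
\begin{equation} \label{principal}
  \alpha(E) = \prod_w z_{u(w)}^{e_w}
  \qquad \text{for all } E = \sum_w e_w w \in \Div^0.
\end{equation}

If $\alpha_1$ and $\alpha_2$ are radicals of ideals in the same ray class, then
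\eqref{principal} applies to $\alpha_1/\alpha_2$ with all $z_u = 1$ and gives
$\alpha_1(E) = \alpha_2(E)$. Thus $\Phi(E)(x)$ is well defined. It is a
homomorphism in $x$ and is $\zp$-linear in $E$, and
$\Phi(gE)(gx) = g(\Phi(E)(x))$ by \eqref{equivariance}. For general $(z_u)_u$,
equation \eqref{principal} is statement (a).

For (b), let $\alpha$ be a radical of an ideal in $x$, and put
$\zeta = h(\alpha)/\alpha \in \mup$. Since $h$ fixes $\mup$, equation
\eqref{equivariance} gives $\alpha(w) = (h\alpha)(hw) = \zeta \cdot \alpha(hw)$.
So $\Phi(w - hw)(x) = \zeta$, in agreement with \eqref{kummer}.
\end{proof}

It remains to apply $\Phi$ to the right divisor.

\begin{proof}[Proof of Theorem \ref{main}]
Let $e$ and $\xi$ be as in \eqref{param}. Choose $g \in G$ lifting $\gamma$, and
for each $v$ choose $w_v \in W$ over $v$. The stabilizer of $w_v$ in $G$ has
index at most $2$ in its stabilizer in $\Gal(\Qbar/F^+)$, so it maps onto the
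pro-$p$ group $D_v$. Pick $\sigma_v$ in this stabilizer with image
$\delta_v(\gamma^{d_v})$. Then $h_v = g^{d_v}\sigma_v^{-1}$ lies in $H$, and
$g^{d_v}w_v = h_v w_v$.

Since $\sum_v k_v d_v = 0$, the divisor
$$
  E = \sum_v k_v (1 + g + \cdots + g^{d_v-1})\, w_v
$$
lies in $\Div^0$. The primes $u(g^i w_v)$ with $0 \le i < d_v$ run once through
the primes over $v$, so $\Phi(E)$ is a lift of $e$ by Proposition
\ref{pairing}(a). Telescoping, we have
$$
  (\gamma-1)\Phi(E) = \Phi((g-1)E) = \sum_v k_v \Phi(g^{d_v}w_v - w_v)
  = -\sum_v k_v \Phi(w_v - h_v w_v).
$$
Write $[\sigma]$ for the image of $\sigma \in G$ in $\mf{X}^+$, a group that
contains $(\mf{X}_{\infty}^+)_{\Gamma}$ by \eqref{galseq}. By \eqref{kappa} and
Proposition \ref{pairing}(b),
\[
  \kappa^0(\xi) = -\sum_v k_v [h_v]
  = \sum_v k_v [\sigma_v] - \Big(\sum_v k_v d_v\Big)[g]
  = \sum_v \delta_v(\gamma^{k_v d_v}) = \delta^0(\xi). \qedhere
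\]
\end{proof}

\end{document}
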